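\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\d}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Wy}{\mathfrak{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\textbf{Exact asymptotics of Whittaker functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quasi-split reductive group over a nonarchimedean local field, and $\pi$ any irreducible generic representation of $G$. We determine exactly the space of restrictions to the maximal torus of the Whittaker functions of $\pi$. The logarithmic terms attached to a generic constituent of a Jacquet module are the derivatives of one explicit polynomial. This polynomial is positive on the Weyl chamber, and its degree is the order of vanishing of a local coefficient of Shahidi.\\
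As an application, we find the precise order of growth of tempered Whittaker functions and of their truncated $L^2$-norms.
\end{abstract}

\section*{Introduction}

Let $G$ be a quasi-split reductive group over a nonarchimedean local field $F$, with Borel subgroup $TU$, and let $\pi$ be an irreducible generic representation of $G$. On $T$, a Whittaker function of $\pi$ is a sum of products of characters, polynomials in the valuations, and Schwartz functions. Our main result (Theorem \ref{main}) says exactly which such sums occur.

For $GL(n)$ and three families of similitude groups, Matringe \cite[Theorem 2.1]{M1} gave an expansion whose characters are the central exponents of the derivatives of $\pi$. Lapid and Mao \cite{LM} gave one for split groups in terms of the exponents of Jacquet modules. It was extended to all reductive groups in \cite{M2}, where Jacquet modules of $\pi$ are also shown to embed in spaces of Whittaker functions on Levi subgroups. These results leave the polynomials, and even their degrees, undetermined. The polynomials reflect the failure of the center of a Levi subgroup to act semisimply on a Jacquet module, so they cannot be read from a list of exponents.

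Here we compute them, with no condition on $\pi$ or on the characteristic of $F$. Let $P=MN$ be a standard parabolic subgroup, and $\tau$ a generic representation of $M$ such that $\pi$ is a constituent of the representation induced from $\tau$. The cuspidal support of $\tau$ determines two sets of roots: the set $\Sigma^0$ where the rank one Plancherel density vanishes, and the set $\Sigma^1$ where it has a pole and the exponent is negative. From them we build a homogeneous polynomial $Q_\tau$, which is nonzero if and only if $\tau$ occurs in the Jacquet module of $\pi$. The polynomials which $\tau$ contributes are exactly the restrictions to $\a_M$ of the derivatives of $Q_\tau$, and when $Q_\tau\neq0$ their largest degree is exactly
\[d(\tau)=\#\{\text{roots of }\Sigma^0\text{ in }N\}-\#\{\text{roots of }\Sigma^1\text{ in }N\}.\]

The closest earlier work is that of Reeder \cite{Re} on unramified principal series of split groups, where harmonic polynomials and Chern classes of bundles on flag manifolds are already used to study Whittaker functions. Our theorem extends this picture to all generic representations and all parabolic subgroups. A related geometric description of generic modules of graded Hecke algebras is given in \cite{So}, but we use no Hecke algebra and no Langlands correspondence. The computation of constant terms in general position goes back to \cite{CS} and \cite{D2}. We pass to singular parameters by means of the Gelfand--Graev representation and the Bernstein center, whose interplay was studied in \cite{BH}. The use of characteristic $2$ or $3$ to separate short roots from long roots is an idea from \cite{K} and \cite{An}.

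Section 1 states the results that we quote, defines $Q_\tau$ and proves that it is positive. Section 2 computes constant terms and proves Theorem \ref{main}. In Section 3 we obtain the exact rate of growth of truncated $L^2$-norms (Theorem \ref{growth}). This is a quantitative form of the conjecture of Lapid and Mao on square integrable Whittaker functions, which was proved in \cite{M1} for the groups considered there, and in general in \cite{D2} and \cite{SV}.

\section{Nondegenerate characters and cuspidal data}

We write $v$ for the valuation of $F$, $q$ for its residual cardinality, and $\Delta$ for the set of simple relative roots of the Borel subgroup $B=TU$. Representations are smooth and complex. The notation $P=MN$ always refers to a standard parabolic subgroup with $M\supset T$, and $P^-=MN^-$ is its opposite. The functors $i_P$ and $J_P$ of induction and of Jacquet are normalized.

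Let $Z_M$ be the center of $M$, $A_M$ its split component, $\Delta_M\subset\Delta$ the simple roots of $M$, and $\a_M=\Hom(X^*(M),\mathbb R)$. Define $H_M:M\to\a_M$ by $\pa{\chi}{H_M(m)}=v(\chi(m))$, and put $\rho_\la=\rho\otimes q^{-\pa{\la}{H_M}}$ for a representation $\rho$ of $M$ and $\la\in\a^*_{M,\mathbb C}$. If $L\subset M$, then $\a_M\subset\a_L$ and $H_L=H_M$ on $Z_M$. We set
\[\a_M^+=\{x\in\a_M,\ \pa{\alpha}{x}>0\text{ for all }\alpha\in\Delta-\Delta_M\}.\]
We call $z\in Z_M$ \emph{deep} when the $\pa{\alpha}{H_M(z)}$, $\alpha\in\Delta-\Delta_M$, are all large enough. A function on $Z_M$ is \emph{finite} if its translates span a finite dimensional space. Two finite functions which agree on deep elements are equal.

For $\alpha\in\Delta$, the group $U_\alpha/U_{2\alpha}$ is the additive group of a finite extension $F_\alpha$ of $F$, on which $T$ acts by a character $r_\alpha:T\to F_\alpha^*$. Put
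\[X=\prod_{\alpha\in\Delta}F_\alpha,\qquad X_M=\{x\in X,\ x_\alpha\neq0\text{ for }\alpha\in\Delta_M\},\qquad r=(r_\alpha):T\to X.\]
The map $(r_\alpha)_{\alpha\in\Delta_M}$ comes from a morphism of tori, and it identifies $T/Z_M$ with a closed subgroup of $\prod_{\Delta_M}F_\alpha^*$. The group $X$ is a quotient of $U$. We fix a character $\psi$ of $X$ which is nontrivial on each factor, and view it on $U$ and on each $U\cap M$. ``Generic'' means $\psi$-generic. We put $\Wh(G)=\operatorname{Ind}_U^G\psi$ and $\Gamma=\operatorname{ind}_U^G\psi$, and we denote by $W(\pi,\psi)\subset\Wh(G)$ the Whittaker model of an irreducible generic $\pi$.

We use the following known results.

\begin{itemize}
\item[\textbf{(A)}] \textbf{Jacquet functionals} (\cite{Sh}, \cite{Ro}, \cite{CS}, \cite{D2}). The functor of $(U,\psi)$-coinvariants is exact, and an irreducible representation has at most one Whittaker functional up to scalars. Let $\omega$ be a Whittaker functional on a finite length representation $\rho$ of $M$. There is a unique Whittaker functional $\Omega$ on $i_{P^-}\rho$ such that
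\[\Omega(f)=\int_N\omega(f(n))\psi^{-1}(n)dn\]
when $f$ is supported in $P^-N$. The map $\omega\mapsto\Omega$ is bijective. If $\rho$ is replaced by $\rho_\la$, then $\Omega$ is holomorphic in $\la$ in the compact picture.

Hence parabolic induction from $M$ preserves the number of generic constituents. In particular an irreducible generic representation is determined by its cuspidal support. This support contains a pair $(L,\sigma)$ with $L$ standard, and for any such pair $\sigma$ is generic.

\item[\textbf{(B)}] \textbf{Standard modules} (\cite{HM} and \cite{HO} in characteristic zero, \cite[Theorem 1.2]{CHL} otherwise). If the Langlands quotient of a standard module is generic for some nondegenerate character, then the standard module is irreducible.

Tempered representations being unitary, (A) and (B) imply that an irreducible $\pi$ is $\psi$-generic if and only if $\pi^\vee$ is $\psi^{-1}$-generic. For $V$ of finite length, $\Hom_G(\Gamma,V)$ is the space of $\psi^{-1}$-Whittaker functionals on $V^\vee$. Therefore
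\begin{equation}\label{count}
\dim\Hom_G(\Gamma,V)\text{ is the number of generic constituents of }V.
\end{equation}

\item[\textbf{(C)}] \textbf{Constant terms} (\cite{D1}, \cite[Proposition 3.7 and Theorem 4.1]{M2}). There is a map $W\mapsto W_P$ inducing an isomorphism of $M$-modules $J_P\Wh(G)\simeq\Wh(M)$, such that $W(z)=\d_P^{1/2}(z)W_P(z)$ for deep $z\in Z_M$. The required depth depends only on a compact open subgroup fixing $W$. The references treat $z\in A_M$, which is equivalent since $Z_M/A_M$ is compact.

\item[\textbf{(D)}] \textbf{Rank one theory} (\cite{Si1}, \cite{Si2}, \cite{Wa}; see \cite[Section 1]{H} for a summary). Let $\sigma$ be an irreducible cuspidal representation of a standard Levi subgroup $L$, and $\Sigma$ the set of reduced roots of $A_L$ in $G$. For $\alpha\in\Sigma$, let $L_\alpha$ be the Levi subgroup attached to $\pm\alpha$, in which $L$ is maximal. Let $\alpha^\vee$ be the generator of $H_L(L)\cap\ker(\a_L\to\a_{L_\alpha})$ on which $\alpha$ is positive. Harish-Chandra's function $\mu_\alpha(\sigma_\la)=\mu_{-\alpha}(\sigma_\la)$ depends only on $\pa{\la}{\alpha^\vee}$.

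For parabolic subgroups $R,R'$ with Levi factor $L$, let $\A_{R'|R}(\la):i_R\sigma_\la\to i_{R'}\sigma_\la$ be the standard intertwining operator. These operators are multiplicative along minimal galleries. If $R$ and $R'$ are adjacent along $\alpha$, then $\A_{R'|R}$ is induced from the corresponding operator of $L_\alpha$, and $\A_{R|R'}\A_{R'|R}$ is a nonzero constant times $\mu_\alpha^{-1}$. Both operators are holomorphic at $\la=0$ unless $\mu_\alpha(\sigma)=0$. In that case the zero is double, and their poles are simple.

Write $\sigma=\sigma^u_\nu$ with $\sigma^u$ unitary and $\nu$ real, and put $\Sigma_u=\{\alpha\in\Sigma,\ \mu_\alpha(\sigma^u)=0\}$. If $\alpha\notin\Sigma_u$, then $\mu_\alpha(\sigma^u_\la)$ has no real zero or pole. If $\alpha\in\Sigma_u$, there is a reflection $s_\alpha\in N_{L_\alpha}(L)/L$ which fixes $\sigma^u$, and a number $k_\alpha>0$, with the following property. For $\la$ real, $\mu_\alpha(\sigma^u_\la)$ vanishes exactly when $\pa{\la}{\alpha^\vee}=0$, and has a pole exactly when $\pa{\la}{\alpha^\vee}=\pm k_\alpha$. These poles are simple, and at these points the representation of $L_\alpha$ induced from $\sigma^u_\la$ is reducible.
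\end{itemize}

The reflections $s_\alpha$ preserve $\Sigma_u$ and the lattice $H_L(L)$. Hence $\Sigma_u^\vee=\{\alpha^\vee,\ \alpha\in\Sigma_u\}$ is a reduced crystallographic root system, and on an irreducible component $k_\alpha$ depends only on the length of $\alpha^\vee$. We fix a scalar product on $\a_L$ which is invariant under $N_G(L)$. It identifies $\alpha\in\Sigma_u$ with a positive multiple of $\alpha^\vee$. We define
\[\Sigma^0=\{\alpha\in\Sigma_u,\ \pa{\nu}{\alpha^\vee}=0\},\qquad\Sigma^1=\{\alpha\in\Sigma_u,\ \pa{\nu}{\alpha^\vee}=-k_\alpha\}.\]
The stabilizer $\Wy_\sigma$ of $\sigma$ in $N_G(L)/L$ preserves both sets. It contains the Weyl group $\Wy^0$ of $\Sigma^0$.

Now let $\tau$ be an irreducible generic representation of $M$, with central character $\chi_\tau$, and take $(L,\sigma)$ in its cuspidal support, with $L\subset M$ standard. Let $\Sigma_M$, $\Sigma_N$ and $\Sigma^+$ be the sets of roots of $\Sigma$ which occur in $M$, $N$ and $U$ respectively. We view an element $h$ of the symmetric algebra of $\a_L$ as a polynomial in $\la$, and also as a differential operator $h(\partial)$ on $\a_L$. Put
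\[D_M=\prod_{\Sigma^0\cap\Sigma^+\cap\Sigma_M}\alpha^\vee,\qquad D_N=\prod_{\Sigma^0\cap\Sigma_N}\alpha^\vee,\qquad D=D_MD_N,\qquad e=\prod_{\Sigma^1\cap\Sigma_N}\alpha^\vee,\]
and let $\Pi(x)=\prod_{\Sigma^0\cap\Sigma^+}\pa{\alpha}{x}$ for $x\in\a_L$. The objects which govern the asymptotics are
\begin{equation}\label{defQ}
Q_\tau=(D_Me)(\partial)\,\Pi,\qquad d(\tau)=|\Sigma^0\cap\Sigma_N|-|\Sigma^1\cap\Sigma_N|,
\end{equation}
and the space $\PP_\tau$ of restrictions to $\a_M$ of all the derivatives $g(\partial)Q_\tau$, $g\in\operatorname{Sym}(\a_{L,\mathbb C})$. The polynomial $Q_\tau$ is zero or homogeneous of degree $d(\tau)$. The space $\PP_\tau$ is graded, stable under translations, and independent of the choice of $(L,\sigma)$.

\begin{LM}\label{residue}
There is $C>0$ such that, for every $h$ holomorphic near $0$ in $\a_{L,\mathbb C}^*$, the function $\sum_{w\in\Wy^0}(h/D)(w\la)$ is holomorphic near $0$, and its value at $0$ is $C\,(h(\partial)\Pi)(0)$.
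\end{LM}
\begin{proof}
The function $\sum_w\operatorname{sgn}(w)h(w\la)$ is anti-invariant, hence divisible by $D$. For the value at $0$, we may assume that $h$ is homogeneous of the same degree as $D$, so that $\sum_w\operatorname{sgn}(w)wh=cD$ for a constant $c$. Applying both sides to the anti-invariant polynomial $\Pi$ gives $|\Wy^0|\,h(\partial)\Pi=c\,D(\partial)\Pi$. Finally $D(\partial)\Pi>0$, because the scalar product identifies $\Pi$ with a positive multiple of $D$.
\end{proof}

The next result ensures that no degree is lost when $Q_\tau$ is restricted to $\a_M$.

\begin{prop}\label{positive}
Let $x_1,\dots,x_j$ be in the closure of $\a_M^+$, with $j\geq0$. If the polynomial $\partial_{x_1}\cdots\partial_{x_j}Q_\tau$ on $\a_L$ is nonzero, then it is strictly positive on $\a_M^+$.
\end{prop}
\begin{proof}
The polynomial $Q_\tau$ is the product of the analogous polynomials attached to the irreducible components of $\Sigma_u^\vee$. By the Leibniz rule, the asserted property is stable under products. So we may assume that $\Sigma_u^\vee$ is irreducible.

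Let $\mathbf G$ be the simply connected group with root system $\Sigma_u^\vee$ over an algebraically closed field. If there are two root lengths, we take the characteristic to be the ratio of their squares. Then $\mathfrak g=\operatorname{Lie}\mathbf G$ has a $\mathbf G$-submodule $\mathfrak g_s$ whose nonzero weights are the short roots \cite[Section 7.1]{CGP}. If there is one root length, we put $\mathfrak g_s=0$. Let $\mathbf H$ be the Levi subgroup of $\mathbf G$ with roots $(\Sigma^0)^\vee$. Let $V\subset\mathfrak g_s\oplus\mathfrak g/\mathfrak g_s$ be the sum of the lines of weight $\alpha^\vee$, for $\alpha\in\Sigma^1$. In each of the two summands, $V$ is the sum of the weight spaces on which $\nu$ takes a given nonzero value. As $\nu$ vanishes on the roots of $\mathbf H$, the space $V$ is an $\mathbf H$-module.

Let $\mathbf B\subset\mathbf P$ be the Borel and parabolic subgroups of $\mathbf H$ with roots $(\Sigma^0-\Sigma^+)^\vee$ and $(\Sigma^0-\Sigma_N)^\vee$. For $x\in\a_M^+$, a root $\alpha\in\Sigma_u$ is in $\Sigma_N$ if and only if $(\alpha^\vee,x)>0$. Hence the sum $V'$ of the weight lines of $V$ with $\alpha\notin\Sigma_N$ is stable under $\mathbf P$. The vector bundle $\mathcal E$ on $Y=\mathbf H/\mathbf P$ with fibre $V/V'$ is a quotient of a trivial bundle, so it is globally generated.

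Project $\a_L$ orthogonally onto the span of $\Sigma_u^\vee$, and send a weight to the first Chern class of its line bundle. This defines a ring homomorphism $h\mapsto[h]$ from $\operatorname{Sym}(\a_L)$ to the real Chow ring of $\mathbf H/\mathbf B$. For $h$ homogeneous of degree $\dim\mathbf H/\mathbf B$, the localization formula \cite{EG} and Lemma \ref{residue} give
\[\deg[h]=\sum_{w\in\Wy^0}w(h/D)=C\,h(\partial)\Pi.\]
Let $p:\mathbf H/\mathbf B\to Y$ be the projection. Then $[e]=p^*c_{\rm top}(\mathcal E)$. The class $[D_M]$ is the top Chern class of the relative tangent bundle, so $p_*[D_M]$ is a positive integer. If $x$ is in the closure of $\a_M^+$, it is dominant for $\mathbf H$ and orthogonal to the roots of the Levi factor of $\mathbf P$. Thus $[x]=p^*\bar x$, where $\bar x$ is a nonnegative combination of classes of globally generated line bundles, and $\bar x$ is ample if $x\in\a_M^+$.

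Put $\gamma=c_{\rm top}(\mathcal E)\bar x_1\cdots\bar x_j$ and $d=d(\tau)$. For $g$ homogeneous of degree $d-j$, we have
\begin{equation}\label{inter}
\deg([gD_M]\,p^*\gamma)=C\,g(\partial)\partial_{x_1}\cdots\partial_{x_j}Q_\tau.
\end{equation}
By assumption the right side is nonzero for some $g$, so $\gamma\neq0$. The class $\gamma$ is a product of top Chern classes of globally generated bundles, or a nonnegative combination of such, hence it is represented by an effective real cycle \cite[Section 12.1]{F}. Therefore $\deg(\gamma\,\bar x^{d-j})>0$ for $x\in\a_M^+$. With $g=x^{d-j}$, the left side of (\ref{inter}) is positive, and the right side is $C(d-j)!\,(\partial_{x_1}\cdots\partial_{x_j}Q_\tau)(x)$.
\end{proof}

\section{Jacquet modules and Whittaker functions}

Let $\pi$ be an irreducible generic representation of $G$. We denote by $\TT_M(\pi)$ the finite set of irreducible generic representations $\tau$ of $M$ such that $\pi$ is a constituent of $i_P\tau$. By (A), it is in bijection with the set of $M$-conjugacy classes of cuspidal pairs of $M$ which lie in the cuspidal support of $\pi$. Decomposing $J_P\pi$ according to cuspidal support, we can therefore write
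\[W_P=\sum_{\tau\in\TT_M(\pi)}W_{P,\tau}\qquad\text{for }W\in W(\pi,\psi).\]
We let $E_P(\pi)$ be the space of restrictions to $Z_M$ of the functions $W_P$. It has finite dimension and is stable under translations. To compute it, we deform $\pi$, and we parametrize the Whittaker functions of the whole family by the fixed space $\Gamma$.

\begin{LM}\label{image}
Let $V$ be a representation of finite length whose only generic constituent is $\pi$, with multiplicity one. If $p:\Gamma\to V$ and $j:V\to\Wh(G)$ are nonzero $G$-maps, then $j\circ p$ has image $W(\pi,\psi)$.
\end{LM}
\begin{proof}
By (\ref{count}), every nonzero quotient of $p(\Gamma)$ has a generic constituent. So does every nonzero submodule of $j(V)$. If $j\circ p$ were zero, then $\pi$ would occur in both $p(\Gamma)$ and $V/p(\Gamma)$. So $jp(\Gamma)$ has an irreducible submodule, which must be $W(\pi,\psi)$. The quotient by this submodule has no generic constituent, hence is zero.
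\end{proof}

Fix $\tau\in\TT_M(\pi)$, with $(L,\sigma)$ as in Section 1. A \emph{unit} will be a function of $\la\in\a^*_{L,\mathbb C}$ which is holomorphic and nonzero near $0$.

Let $R$ be any parabolic subgroup with Levi factor $L$. By (\ref{count}), the space $\Hom_G(\Gamma,i_R\sigma_\la)$ is a line. It has a generator $p_{R,\la}$ which is holomorphic in $\la$. Indeed $R$ is conjugate to the opposite of a standard parabolic subgroup, so (A) provides a holomorphic family of nonzero $\psi^{-1}$-Whittaker functionals $\Omega'_\la$ on $(i_R\sigma_\la)^\vee$, and we set
\[\pa{p_{R,\la}\varphi}{f}=\int_{U\backslash G}\varphi(g)\Omega'_\la(gf)dg.\]

Let $S$ be the opposite of the standard parabolic subgroup of $M$ with Levi factor $L$. From now on we put
\[R=SN,\qquad R'=SN^-,\qquad\rho_\la=i_S^M\sigma_\la,\]
so that $i_R\sigma_\la=i_P\rho_\la$ and $i_{R'}\sigma_\la=i_{P^-}\rho_\la$.

\begin{LM}\label{cfunction}
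There is a unit $u$ such that $\A_{R|R'}(\la)\,p_{R',\la}=u(\la)\dfrac{e(\la)}{D_N(\la)}\,p_{R,\la}$.
\end{LM}
\begin{proof}
A minimal gallery from $R'$ to $R$ makes each $\alpha\in\Sigma_N$ positive in turn. Consider one step, from $R_1$ to $R_2$, where $-\alpha$ is a root of $R_1$ and $\alpha$ is a root of $R_2$. Write
\[\A_{R_2|R_1}\,p_{R_1}=c\,p_{R_2},\qquad\A_{R_1|R_2}\,p_{R_2}=c'p_{R_1}.\]
The functions $c$ and $c'$ are meromorphic, with at most the poles of the operators, and $cc'$ is a constant multiple of $\mu_\alpha^{-1}$. We now apply (D).

If $\alpha\in\Sigma^0$, then $\alpha^\vee c$ and $\alpha^\vee c'$ are holomorphic and their product is a unit. So $c$ is a unit divided by $\alpha^\vee$.

If $\alpha\in\Sigma^1$, then $c$ and $c'$ are holomorphic and $cc'$ is a unit times $\alpha^\vee$. The image of $\A_{R_2|R_1}(0)$ is induced from the Langlands quotient of a reducible standard module of $L_\alpha$. By (B) and (A) it has no generic constituent, so $c(0)=0$ by (\ref{count}). Hence $c$ is a unit times $\alpha^\vee$, and $c'$ is a unit.

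If $-\alpha\in\Sigma^1$, the same argument with $R_1$ and $R_2$ exchanged shows that $c$ is a unit. In the remaining case $c$ and $c'$ are holomorphic and $cc'$ is a unit, so $c$ is a unit. The lemma follows by taking the product over $\Sigma_N$.
\end{proof}

\begin{rem}\label{local}
The transpose of this identity is the equation defining Shahidi's local coefficient \cite{Sha} for the contragredient data. This coefficient is thus a unit times $D_N/e$, and $d(\tau)$ is its order at $\la=0$ along a general line of $\a^*_{M,\mathbb C}$.
\end{rem}

\begin{prop}\label{constant}
For $\tau\in\TT_M(\pi)$, the restrictions to $Z_M$ of the functions $W_{P,\tau}$, $W\in W(\pi,\psi)$, are exactly the functions $\chi_\tau\cdot(Q\circ H_M)$ with $Q\in\PP_\tau$. Hence
\[E_P(\pi)=\sum_{\tau\in\TT_M(\pi)}\chi_\tau\cdot(\PP_\tau\circ H_M).\]
Moreover $\tau$ is a constituent of $J_P\pi$ if and only if $Q_\tau\neq0$.
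\end{prop}
\begin{proof}
\emph{Step 1: a family of Whittaker functions.} Let $\omega_\la$ be the Jacquet functional on $\rho_\la$ attached to a fixed nonzero Whittaker functional on $\sigma$. Let $\Omega_\la$ be the Jacquet functional on $i_{P^-}\rho_\la$ attached to $\omega_\la$, and write $W_f(g)=\Omega_\la(gf)$. Let $\pi_\la$ be the generic constituent of $i_{P^-}\rho_\la$, so that $\pi_0=\pi$. By Lemma \ref{image}, the map $\varphi\mapsto W_{p_{R',\la}\varphi}$ sends $\Gamma$ onto $W(\pi_\la,\psi)$.

Choose $\varphi_0\in\Gamma$ whose image in $W(\pi,\psi)$ does not vanish at $1$. After dividing by a unit, we get surjective $G$-maps
\[\Gamma\to W(\pi_\la,\psi),\qquad\varphi\mapsto W_{\varphi,\la},\qquad\text{with }W_{\varphi_0,\la}(1)=1,\]
which are holomorphic near $\la=0$. Since $\Hom_G(\Gamma,\pi_\la)$ is a line, this normalized map depends only on the class of $\pi_\la$. In particular $W_{\varphi,w\la}=W_{\varphi,\la}$ for $w\in\Wy_\sigma$. For the same reason, all the elements of $\TT_M(\pi)$ give the same family, once $\la$ is transported by conjugations between their cuspidal pairs. We fix such conjugations, and use the same $\varphi_0$ for all.

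\emph{Step 2: general position.} For $\la$ outside a proper analytic subset, $\sigma_\la$ has trivial stabilizer in $N_G(L)/L$, and the representations of $G$ and of $M$ induced from its conjugates are irreducible. By the geometric lemma \cite{BZ}, $J_P\pi_\la$ is then a direct sum of inequivalent irreducible representations. There is one for each $M$-class of cuspidal pairs of $M$ conjugate to $(L,\sigma_\la)$. Those whose support tends to that of $\tau$ are the $\rho_{w\la}$ for $w\in\Wy_\sigma^M\backslash\Wy_\sigma$, where $\Wy_\sigma^M=\Wy_\sigma\cap N_M(L)/L$.

Let $h_\varphi(\la)$ be the value at $1$ of the $\rho_\la$-component of $(W_{\varphi,\la})_P$. By Step 1, it is invariant under $\Wy^M_\sigma$, and for $z\in Z_M$ we have
\begin{equation}\label{sum}
(W_{\varphi,\la})_P(z)=\sum_{\tau}F_{\tau,\varphi}(\la,z),\qquad
F_{\tau,\varphi}(\la,z)=\frac{\chi_\tau(z)}{|\Wy_\sigma^M|}\sum_{w\in\Wy_\sigma}h_\varphi(w\la)\,q^{-\pa{w\la}{H_M(z)}}.
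\end{equation}

We claim that for $f\in i_{P^-}\rho_\la$, the value at $1$ of the $\rho_\la$-component of $(W_f)_P$ is $\omega_\la((\A_{R|R'}f)(1))$. Both linear forms factor through Whittaker functionals on the summand $\rho_\la$ of $J_P\pi_\la$. The functions supported in $P^-N$ map onto this summand, so it is enough to compare the two forms on them. For such $f$, a change of variables gives
\[W_f(z)=\d_P^{1/2}(z)\chi_\tau(z)q^{-\pa{\la}{H_M(z)}}\int_N\omega_\la(f(n))\psi^{-1}(znz^{-1})dn.\]
For deep $z$ the integral is $\int_N\omega_\la(f(n))dn=\omega_\la((\A_{R|R'}f)(1))$, and the claim follows from (C). By Lemma \ref{cfunction}, there is thus a unit $u_1$, independent of $\varphi$, such that
\begin{equation}\label{hg}
h_\varphi=\frac{e}{D_N}\,g_\varphi,\qquad g_\varphi(\la)=u_1(\la)\,\omega_\la\big((p_{R,\la}\varphi)(1)\big).
\end{equation}

\emph{Step 3: the functions $g_\varphi$.} They are holomorphic near $0$. They are invariant under $\Wy^M_\sigma$, because $h_\varphi$, $e$ and $D_N$ are. We show that they realize all invariant Taylor polynomials of any given order.

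By Frobenius reciprocity, $\varphi\mapsto(p_{R,\la}\varphi)(1)$ induces an $M$-map $J_P\Gamma\to\rho_\la$. Let $\rho'$ be its image for $\la=0$. The nonzero map $p_{R,0}$ takes values in $i_P\rho'$, so $\rho'$ has a generic constituent by (\ref{count}) and (A). As $\rho_0$ has only one generic constituent, $\omega_0$ does not vanish on $\rho'$. Hence $g_\varphi(0)\neq0$ for some $\varphi$.

Let $\zeta$ be in the Bernstein center of $M$. Given $\varphi$, choose $\varphi'\in\Gamma$ whose image in $J_P\Gamma$ is $\zeta$ applied to the image of $\varphi$. Then
\begin{equation}\label{center}
g_{\varphi'}(\la)=\zeta(\sigma_\la)g_\varphi(\la),\qquad(W_{\varphi',0})_P=\zeta\cdot(W_{\varphi,0})_P.
\end{equation}
By \cite{B}, the Bernstein center is the ring of regular functions on the variety of cuspidal supports of $M$, and near $(L,\sigma)$ this variety is $\a^*_{L,\mathbb C}/\Wy^M_\sigma$. So the invariant Taylor polynomials of $\zeta$ can be prescribed, to any order and independently, at the supports of all the elements of $\TT_M(\pi)$. This proves our assertion.

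\emph{Step 4: the limit.} Write $e/D_N=D_Me/D$, and split the sum over $\Wy_\sigma$ in (\ref{sum}) into cosets of $\Wy^0$. Apply Lemma \ref{residue} to the function $g_\varphi D_Me\,q^{-\pa{\cdot}{H_M(z)}}$. It shows that $F_{\tau,\varphi}$ extends holomorphically to $\la=0$, with
\begin{equation}\label{limit}
F_{\tau,\varphi}(0,z)=C'\chi_\tau(z)\,\big(g_\varphi(\partial)Q_\tau\big)\big(-\log q\cdot H_M(z)\big)
\end{equation}
for a constant $C'>0$. All the $W_{\varphi,\la}$ are fixed by the stabilizer of $\varphi$. By the uniformity in (C), we may therefore let $\la$ tend to $0$ in (\ref{sum}) when $z$ is deep. This gives $(W_{\varphi,0})_P(z)=\sum_\tau F_{\tau,\varphi}(0,z)$ for deep $z$, hence for all $z$, as both sides are finite functions.

Take $\zeta$ equal to $1$ at the support of $\tau$ and to $0$ at the other supports, to high order. It acts on $J_P\pi$ as the projection on the summand indexed by $\tau$. Applying the last equality to $\varphi'$ and using (\ref{center}), we get $(W_{\varphi,0})_{P,\tau}(z)=F_{\tau,\varphi}(0,z)$.

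Formula (\ref{limit}) remains valid if $g_\varphi$ is replaced, there and in (\ref{hg}), by an arbitrary polynomial $g$. The sum in (\ref{sum}) is then unchanged when $g$ is averaged over $\Wy^M_\sigma$, since $e/D_N$ and $H_M(z)$ are invariant. By Step 3, the restrictions to $\a_M$ of the $g_\varphi(\partial)Q_\tau$ therefore fill out $\PP_\tau$. The factor $-\log q$ is harmless because $\PP_\tau$ is graded. This proves the first assertion.

Finally, by (C), the summand of $J_P\pi$ indexed by $\tau$ embeds in $\Wh(M)$. So it is nonzero if and only if it has a generic constituent, which must be $\tau$. It is also nonzero if and only if $W_{P,\tau}(1)\neq0$ for some $W$. By the first assertion this means that $Q_\tau\neq0$.
\end{proof}

One compatibility between the spaces $E_P(\pi)$ is needed to assemble them.

\begin{LM}\label{restrict}
If $P'=M'N'$ is contained in $P$, the restrictions to $Z_M$ of the elements of $E_{P'}(\pi)$ belong to $E_P(\pi)$.
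\end{LM}
\begin{proof}
Choose finitely many $W$ whose constant terms span $E_{P'}(\pi)$, and take $a\in Z_{M'}$ deep for all of them. For deep $z\in Z_M$ we have $\d_{P'}(z)=\d_P(z)$, and
\[\d_{P'}^{1/2}(a)W_{P'}(za)=\d_P^{-1/2}(z)W(za)=(\pi(a)W)_P(z).\]
The two ends are finite functions, so they agree on $Z_M$. The translates by $a$ of our constant terms still span $E_{P'}(\pi)$.
\end{proof}

We can now prove the main result. The polynomials of $\PP_\tau$ are invariant under translation by $\a_G$, so we write them in the variables $y_\alpha=\pa{\alpha}{x}$, for $\alpha\in\Delta-\Delta_M$.

\begin{thm}\label{main}
Let $\pi$ be an irreducible generic representation of the quasi-split group $G$.
\begin{description}
\item i) The space of restrictions to $T$ of the functions in $W(\pi,\psi)$ is equal to the span of the functions
\[t\mapsto\d_B^{1/2}(t)\,\chi(t)\,Q(H_M(t))\,\Phi(r(t)).\]
Here $P=MN$ runs through the standard parabolic subgroups, $\tau$ through $\TT_M(\pi)$, $\chi$ through the smooth characters of $T$ extending $\chi_\tau$, $Q$ through $\PP_\tau$, and $\Phi$ through $C_c^\infty(X_M)$.
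\item ii) The space $\PP_\tau$ is nonzero if and only if $Q_\tau\neq0$, if and only if $\tau$ is a constituent of $J_P\pi$. In this case $Q_\tau$ is strictly positive on $\a_M^+$, and the largest degree in $\PP_\tau$ is exactly $d(\tau)$.
\item iii) The restriction of $Q_\tau$ to $\a_M$ has nonnegative coefficients in the variables $y_\alpha$. A monomial appears in some element of $\PP_\tau$ if and only if it divides a monomial of this restriction.
\end{description}
\end{thm}
\begin{proof}
i) Let $\KK$ be the space of the functions $\d_B^{-1/2}W_{|T}$, and $\KK'$ the span of the functions $\chi\cdot(Q\circ H_M)\cdot(\Phi\circ r)$. Both spaces are stable under translation by $T$, and under multiplication by $\Phi\circ r$ for $\Phi\in C_c^\infty(X)$. Each of their elements is fixed by an open subgroup of $T$, and vanishes outside the preimage under $r$ of a compact set. For $\KK'$ all this is clear. For $\KK$ it follows from the relation $W(tu)=\psi(tut^{-1})W(t)$: an element of $C_c^\infty(U)$ acts as multiplication by the Fourier transform of its image in $C_c^\infty(X)$, evaluated at $r(t)$.

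By a partition of unity on $X$, it is enough to show that $\KK$ and $\KK'$ have the same germs at each $x\in X$. By a germ we mean the restriction to $r^{-1}(\mathcal V)$, for a small neighbourhood $\mathcal V$ of $x$. We may assume that $x$ is in the closure of $r(T)$. Define $M$ by $\Delta_M=\{\alpha,\ x_\alpha\neq0\}$. The image of $T$ in $\prod_{\Delta_M}F_\alpha^*$ is closed, so after a translation we may assume that $x_\alpha=1$ for $\alpha\in\Delta_M$.

Let $T_0$ be a compact open subgroup of $T$. If $\mathcal V$ is small, every element of $r^{-1}(\mathcal V)$ lies in $zT_0$ for a deep $z\in Z_M$. Conversely $r(z)$ tends to $x$ as $z$ gets deep. Thus a germ at $x$ amounts to the values on deep elements of $Z_M$.

For $\KK$, these germs form the space $E_P(\pi)$, by (C) and because $\d_B=\d_P$ on $Z_M$. A generator of $\KK'$ attached to $M'$ has germ zero unless $x\in X_{M'}$, that is, unless $M'\subset M$. In that case, by Proposition \ref{constant}, its germ is the restriction to $Z_M$ of an element of $E_{P'}(\pi)$. It lies in $E_P(\pi)$ by Lemma \ref{restrict}. The generators with $M'=M$ give all of $E_P(\pi)$, again by Proposition \ref{constant}. Hence $\KK=\KK'$.

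ii) This follows from Proposition \ref{constant}, and from Proposition \ref{positive} with $j=0$.

iii) The partial derivatives in the $y_\alpha$ are derivatives along elements of the closure of $\a_M^+$. Let $\partial^m$ be the product of these derivatives corresponding to a monomial $y^m$. If $y^m$ has degree $d(\tau)$, the constant $\partial^mQ_\tau$ is nonnegative by Proposition \ref{positive}. In general, $y^m$ appears in an element of $\PP_\tau$ if and only if $(g(\partial)\partial^mQ_\tau)(0)\neq0$ for some $g$, that is, if and only if $\partial^mQ_\tau\neq0$ on $\a_L$. By Proposition \ref{positive}, this holds if and only if $\partial^mQ_\tau$ has nonzero restriction to $\a_M$.
\end{proof}

\begin{cor}\label{jordan}
Let $\chi$ be a character of $Z_M$ which is an exponent of $J_P\pi$. Let $m(\chi)$ be the maximum of $d(\tau)$ over the generic constituents $\tau$ of $J_P\pi$ with $\chi_\tau=\chi$. Then $m(\chi)$ is the largest degree of a polynomial which accompanies $\chi$ in $E_P(\pi)$. If $a\in Z_M$ satisfies $H_M(a)\in\a_M^+$, the largest Jordan block of $a$ on the generalized $\chi$-eigenspace of $J_P\pi$ has size $m(\chi)+1$.
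\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{constant} and Theorem \ref{main} ii). For the second, $J_P\pi$ embeds in $\Wh(M)$, and the functions $z\mapsto W_P(zm)$, $m\in M$, belong to $E_P(\pi)$. So $(a-\chi(a))^k$ kills the generalized eigenspace if and only if it kills the $\chi$-part of $E_P(\pi)$. This means that $\partial_{H_M(a)}^k$ kills every $\PP_\tau$ with $\chi_\tau=\chi$. Since $Q_\tau(H_M(a))>0$ whenever $Q_\tau\neq0$, this happens exactly for $k>m(\chi)$.
\end{proof}

\begin{rem}\label{gln}
For the groups of \cite{M1}, the torus has coordinates $z_1,\dots,z_n$ in which $r(t)=(z_1,\dots,z_{n-1})$. Theorem \ref{main} turns the expansion given there into an equality of spaces, and determines the powers of the $v(z_k)$ which were left unspecified.

For $GL(n,F)$, write $\tau=\tau_1\otimes\dots\otimes\tau_s$, and let $m_i(\rho)$ be the multiplicity of a cuspidal representation $\rho$ in the support of $\tau_i$. The reducibility criterion of \cite{BZ} gives
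\[d(\tau)=\sum_{i<j}\sum_\rho m_i(\rho)\big(m_j(\rho)-m_j(\rho|\det|)\big).\]
For example, let $\pi$ be induced from the trivial character $\tau$ of $T$. Then $Q_\tau=\prod_{i<j}(y_i+\dots+y_{j-1})$ with $y_k=v(z_k)$. The highest power of $v(z_k)$ is $k(n-k)$, whereas the corresponding derivative of $\pi$ has length $\binom nk$.
\end{rem}

\begin{rem}
The theorem does not give a numerical bound for the depth in (C). Its restriction to quasi-split groups cannot simply be removed. Indeed, let $\mathcal D$ be a division algebra, and consider a reducible representation of $GL(2,\mathcal D)$ induced from an irreducible representation of $\mathcal D^*\times\mathcal D^*$ of dimension greater than one. Both constituents are infinite dimensional, hence admit Whittaker functionals. They have the same cuspidal support but different exponents.
\end{rem}

\section{$L^2(Z_GU\backslash G)$ and tempered representations}

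Let $K$ be a special maximal compact subgroup with $G=UTK$, and fix a norm on $\a_T/\a_G$. For $g=utk$, put $\d(g)=\d_B(t)$ and $\|g\|=\|H_T(t)\|$. Let $G(s)=\{g\in G,\ \|g\|\leq s\}$. If $\pi$ has unitary central character and $W\in W(\pi,\psi)$, we set
\[S(W,s)=\sup_{g\in G(s)}\d^{-1/2}(g)|W(g)|,\qquad I(W,s)=\int_{Z_GU\backslash G(s)}|W(g)|^2dg.\]

We use three standard facts on such an irreducible $\pi$ \cite[Sections III.2--III.4]{Wa}. First, $\pi$ is tempered if and only if every exponent $\chi$ of every $J_P\pi$ satisfies $|\chi(z)|\leq1$ when $H_M(z)$ is in the closure of $\a_M^+$. Second, if $\pi$ is tempered, so are the constituents of $J_P\pi$ with unitary central character. Third, a tempered $\pi$ embeds in $i_P\tau$ for a discrete series representation $\tau$, and the pairs $(M,\tau)$ for which $\pi$ is a constituent of $i_P\tau$ are all conjugate. If $\pi$ is generic, then so is $\tau$, by (A).

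\begin{LM}\label{tempered}
Let $\pi\subset i_P\tau$ be irreducible and generic, with $\tau$ in the discrete series of $M$. Then $2d(\tau)$ is the order of vanishing at $\tau$ of Harish-Chandra's $\mu$-function, along a general line of unramified twists. If $\tau'$ is a generic constituent of some $J_{P'}\pi$ and has unitary central character, then $d(\tau')\leq d(\tau)$ and $\dim\a_{M'}\leq\dim\a_M$.
\end{LM}
\begin{proof}
As $\tau$ is unitary, some element of $N_M(L)$ sends $\sigma=\sigma^u_\nu$ to $\sigma^u_{-\nu}$. It preserves $\Sigma_N$ and sends $\Sigma^1$ to $-\Sigma^1$. Hence $\Sigma^1$ has as many roots in $N$ as in $N^-$, and
\[2d(\tau)=|\Sigma^0-\Sigma_M|-|\Sigma^1-\Sigma_M|.\]
By (D), this is the order of the $\mu$-function $\prod_{\alpha\in\Sigma_N}\mu_\alpha$. It depends only on the conjugacy class of $(M,\tau)$.

The representation $\tau'$ is tempered. It embeds in the representation of $M'$ induced from a generic discrete series representation $\tau_1$ of a standard Levi subgroup $M_1\subset M'$. Then $\pi$ is a constituent of $i_{P_1}\tau_1$, so $(M_1,\tau_1)$ is conjugate to $(M,\tau)$. This gives the inequality between dimensions, and $d(\tau_1)=d(\tau)$. By (\ref{defQ}) we have $d(\tau_1)=d(\tau')+d^{M'}(\tau_1)$, where the last term is computed in the group $M'$. Since $\tau_1$ is a constituent of a Jacquet module of $\tau'$, this term is nonnegative by Theorem \ref{main} ii).
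\end{proof}

\begin{thm}\label{growth}
Let $\pi$ be an irreducible generic representation with unitary central character, and let $W$ be any nonzero function in $W(\pi,\psi)$.
\begin{description}
\item i) Suppose that $\pi\subset i_P\tau$, with $\tau$ in the discrete series of $M$. Put $d=d(\tau)$ and $\ell=\dim\a_M/\a_G$. Then, as $s\to\infty$,
\[S(W,s)\asymp s^d,\qquad I(W,s)\asymp s^{2d+\ell}.\]
\item ii) If $\pi$ is not tempered, there is $c>0$ such that $I(W,s)\geq e^{cs}$ for large $s$.
\end{description}
\end{thm}
\begin{proof}
Right translation by a fixed element changes $\|g\|$ by a bounded amount and $\d(g)$ by a bounded factor. As $\pi$ is irreducible, it is therefore enough to prove the lower bounds for one function $W$.

In case i), $\tau$ is a quotient of $J_P\pi$. By Proposition \ref{constant}, we can choose $W$ with $W_P=\chi_\tau\cdot(Q_\tau\circ H_M)$ on $Z_M$. Let $K_0\subset K$ be an open subgroup fixing $W$. For deep $z$, the function $\d^{-1/2}|W|$ is equal to $Q_\tau(H_M(z))$ on $Z_GUzK_0$, and this set has volume $\asymp\d^{-1}(z)$ in $Z_GU\backslash G$. These sets are disjoint for distinct values of $H_M(z)$ modulo $\a_G$. By positivity and homogeneity, $Q_\tau(x)\gg\|x\|^d$ on a cone with nonempty interior in $\a_M^+/\a_G$. Taking the supremum and the sum over the lattice points of this cone gives both lower bounds.

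In case ii), there are $P$, an exponent $\chi$ of $J_P\pi$ and an element $z$ with $H_M(z)\in\a_M^+$ and $|\chi(z)|>1$. By Corollary \ref{jordan}, the function $\chi$ belongs to $E_P(\pi)$. The same argument, applied to the powers of $z$, gives exponential growth.

It remains to prove the upper bounds in i). By $K$-finiteness and Theorem \ref{main}, it is enough to bound one generator $f=\chi\cdot(Q\circ H_{M''})\cdot(\Phi\circ r)$ on $T$, attached to a parabolic subgroup $P''$, with $Q\neq0$. We need the supremum of $|f|$, and the integral of $|f|^2$ on $T/Z_G$, over $\|t\|\leq s$. The support of $f$ lies in the product of $Z_{M''}$ with a compact set, and the $y_\alpha$ are bounded below on it. On $Z_{M''}$ we have
\[|\chi|=\prod_{\alpha\in\Delta-\Delta_{M''}}q^{-\eta_\alpha y_\alpha},\]
with $\eta_\alpha\geq0$ because $\pi$ is tempered.

Define $M'\supset M''$ by $\Delta-\Delta_{M'}=\{\alpha\in\Delta-\Delta_{M''},\ \eta_\alpha=0\}$. Then $\chi$ is unitary on $Z_{M'}$. By Lemma \ref{restrict}, every translate of $\chi\cdot(Q\circ H_{M''})$ by $Z_{M''}$ restricts on $Z_{M'}$ to an element of $E_{P'}(\pi)$. Proposition \ref{constant} and Lemma \ref{tempered} then show that there are at most $\ell$ variables $y_\alpha$ with $\alpha\notin\Delta_{M'}$, and that $Q$ has total degree at most $d$ in them. So there is $b\geq0$ such that, for $\|t\|\leq s$ in the support of $f$,
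\[|f(t)|\ll(1+s)^d\prod_{\eta_\alpha>0}(1+|y_\alpha|)^b\,q^{-\eta_\alpha y_\alpha}.\]
The product is bounded, and its square is summable over the variables with $\eta_\alpha>0$. The other variables take $O(s^\ell)$ values. This gives both upper bounds.
\end{proof}

\begin{rem}
The exponent $2d+\ell$ is zero exactly when $M=G$. So $W$ is in $L^2(Z_GU\backslash G)$ if and only if $\pi$ is in the discrete series, which is the conjecture of Lapid and Mao. For $GL(n,F)$, let $\pi$ be induced from inequivalent discrete series representations repeated $n_1,\dots,n_k$ times. The formula of Remark \ref{gln} gives
\[d=\sum_i\binom{n_i}{2},\qquad2d+\ell=\sum_in_i^2-1.\]
The latter is the dimension of the centralizer of the Langlands parameter of $\pi$ modulo the center.
\end{rem}

\end{document}
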